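\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

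\begin{document}

\title[Multiple flag ind-varieties of finite type]{Multiple flag ind-varieties of finite type for arbitrary parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fresse and Penkov classified the products $\G/\P_1\times\cdots\times\G/\P_\ell$ on which a classical ind-group $\G$ has finitely many orbits, assuming that the parabolic subgroups $\P_i$ are splitting. We remove this assumption and give necessary and sufficient conditions for all parabolic subgroups of $\GL(\infty)$, $\O(\infty)$, $\Sp(\infty)$ and all $\ell$. The answer depends on the relative position of the subgroups at infinity, and not only on the dimensions of their flags. For $\ell=2$, one of the subgroups can be a Borel subgroup. For $\GL(\infty)$ there are products with finitely many orbits for every $\ell$, whereas for $\O(\infty)$ and $\Sp(\infty)$ at most three factors can be infinite.
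\end{abstract}

\keywords{Classical ind-groups; parabolic subgroups; taut couples; multiple flag varieties}
\subjclass[2010]{14L30; 14M15; 22E65}

\maketitle

\section*{Introduction}

A product of homogeneous spaces of a group is said to be of \emph{finite type} if the diagonal action has finitely many orbits. Products of flag varieties of finite type were classified by Magyar, Weyman and Zelevinsky for general linear and symplectic groups \cite{MWZ1,MWZ2}, and by Matsuki for orthogonal groups \cite{Matsuki1,Matsuki2}. Later finite-dimensional developments can be found in \cite{FN1,FN2}.

Fresse and Penkov \cite{FP} solved the same problem for $\G=\GL(\infty)$, $\O(\infty)$, $\Sp(\infty)$ and for \emph{splitting} parabolic subgroups, which are the stabilizers of generalized flags spanned by subsets of a suitable basis. In their classification, a product of finite type has at most three factors. As soon as there are two, all flags have finite length, and the answer depends only on the dimensions of their successive quotients.

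Splitting subgroups are a special class of parabolic subgroups. The whole class was described by Dan-Cohen and Penkov \cite{DP}, and at the group level in \cite{DPW}. A general parabolic subgroup also preserves subspaces which are not closed in the Mackey topology, and it may be subject to determinant conditions. A basic example is the stabilizer of a dense hyperplane. To our knowledge the finiteness problem has not been studied for such subgroups.

In this paper we give a criterion for finite type which applies to every tuple of parabolic subgroups. None of the three features just recalled survives. The group $\GL(\infty)$ can be transitive on a product with arbitrarily many factors, a Borel subgroup can be one of the stabilizers, and the answer depends on where certain discontinuous linear forms become continuous.

For stabilizers of flags, the criterion is an explicit list of conditions when $\ell=2$ or $\G=\Sp(\infty)$, and a numerical test when $\G=\GL(\infty)$. It is also explicit for $\O(\infty)$, except for triples in which each subgroup preserves a nontrivial closed subspace. There we reduce the question to finitely many explicit actions of finite-dimensional groups, but we do not tabulate the outcome. Determinant conditions matter only for $\GL(\infty)$ and only if two or more factors carry them. In that case they lead to a test on finitely many stabilizers, which we do not tabulate either.

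The key tool of \cite{FP} is an injection of finite-dimensional orbit sets into the orbit set of $\G$, and it relies on a basis compatible with all the flags. No such basis exists here. Instead we use \cite{FP} for the closed subspaces, and we reduce conjugacy of the remaining data to linear equations. This is an extension theorem in the spirit of Witt's; finite-dimensional versions for flags appear in \cite{Huang}.

\section{Statement of main results}

\subsection{Classical ind-groups}
We work over $\C$. Let $V$ and $V_*$ be countable-dimensional spaces in nondegenerate duality. The elements of the associative algebra $V\otimes V_*$ are the \emph{finitary} operators on $V$, and $\GL(\infty)$ is the group of invertible elements of $1+V\otimes V_*$. This is type (A). In types (BD) and (C), jointly called (BCD), a symmetric or symplectic form $\omega$ identifies $y\in V$ with $\omega(y,\cdot)\in V_*$. Then $\G=\O(\infty)$ or $\Sp(\infty)$ is the stabilizer of $\omega$ in $\GL(\infty)$, and $x^*$ denotes the adjoint of an operator $x$.

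The \emph{closure} of a subspace $F$ is $F^{\perp\perp}$; the words \emph{closed} and \emph{dense} refer to it. A linear form on $F\subset V$ is \emph{continuous} if it is the restriction of an element of $V_*$. Exchanging $V$ and $V_*$ turns each notion and statement into a dual one. Dual objects usually carry a subscript $*$.

\subsection{Parabolic subgroups}

\begin{definition}
A \emph{nest} is a chain $\Cc$ of closed subspaces of $V$ which contains $0$ and $V$ and is stable under intersections, under closures of unions and, in type (BCD), under $\perp$. A \emph{gap} $b$ is a pair $C'_b\subsetneq C''_b$ of consecutive members. Its \emph{block} $V_b=C''_b/C'_b$ is in duality with $V_{b*}=C_b'^\perp/C_b''^\perp$. Gaps and blocks are called finite or infinite according to $\dim V_b$. The nest is \emph{trivial} if $\Cc=\{0,V\}$, and \emph{large} if it is finite and has exactly one infinite gap.

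A \emph{marking} assigns to each gap two subspaces
\[C'_b\subset A_b\subset C''_b,\qquad C_b''^\perp\subset B_b\subset C_b'^\perp,\]
dense in $C''_b$ and $C_b'^\perp$ respectively. In type (BCD) we require $B_b=A_{b^\perp}$, where $b^\perp$ is the gap $C_b''^\perp\subsetneq C_b'^\perp$. The elements of $\Phi_b=(C''_b/A_b)^*$ and $\Psi_b=(C_b'^\perp/B_b)^*$ are called \emph{marks}.
\end{definition}

Nonzero marks are discontinuous forms on $V_b$ or $V_{b*}$, so finite gaps have none. Let $\bar\P$ be the stabilizer of $\Cc$ in $\G$, and let $\P^+$ be the stabilizer of the marked nest. Let $\P^-\subset\P^+$ consist of the elements with determinant $1$ on every infinite block and on the block with $b=b^\perp$, if there is one. A \emph{parabolic subgroup} is a closed subgroup $\P$ such that $\P^-\subset\P\subset\P^+$ for some marked nest.

This restates the classification in \cite{DP} and \cite[Theorem 2.7]{DPW}, by which parabolic subgroups are cut out by infinite determinant conditions in stabilizers of taut couples of generalized flags. The closed invariant subspaces of a taut couple form a nest, and the pairs matched in \cite[Proposition 3.4]{DP} are the pairs $C'_b\subset A_b$ and $C_b''^\perp\subset B_b$. We call $\P$ \emph{dense} if its nest is trivial. If the nest is finite, then $\bar\P$ is splitting (Lemma \ref{L-split}).

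\subsection{Relative position at infinity}
Let $\P_1,\ldots,\P_\ell$, $\ell\geq2$, be parabolic subgroups with nests $\Cc_1,\ldots,\Cc_\ell$. Put
\[\X=\prod_i\G/\P_i,\qquad \X^+=\prod_i\G/\P_i^+,\qquad \bar\X=\prod_i\G/\bar\P_i.\]

\begin{proposition}\label{P-hull}
If $\X$ is of finite type, then so are $\X^+$ and $\bar\X$, and the factors can be numbered so that
\begin{equation}\label{standing}
\parbox{11cm}{$\Cc_2,\ldots,\Cc_\ell$ are large and, unless they are all trivial, $\Cc_1$ is finite and nontrivial.}
\end{equation}
\end{proposition}

Under (\ref{standing}), either $\bar\X$ is homogeneous or it falls under the classification of \cite{FP}. According to that classification, two nontrivial splitting nests give finite type exactly when both are finite and one is large \cite[Theorem 1.4]{FP}. Three give finite type exactly when this holds for each pair and the finite-dimensional triple flag varieties exhausting $\bar\X$ are of finite type; these triples are listed in \cite[Theorem 1.6 and Table 1]{FP}. Four never do \cite[Theorem 1.7]{FP}.

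Except in Theorem \ref{T4} and Corollary \ref{C1}, \emph{we assume from now on that (\ref{standing}) holds and that $\P_i=\P_i^+\neq\G$ for all $i$.}

The letter $\gamma$ always denotes a gap of $\Cc_1$. Let $\Ff$ be the chain of all unions of subspaces taken from $\Cc_1\cup\{A_\gamma\}_\gamma$, and let $\Ff_*$ be the analogous chain in $V_*$. For $i\geq2$, let $U_i\subset N_i$ be the infinite gap of $\Cc_i$. We denote its block by $V_i$ and its spaces of marks by $\Phi_i$, $\Psi_i$. Set
\[U=\sum_{i\geq2}U_i,\qquad N=\bigcap_{i\geq2}N_i,\qquad \Phi=\bigoplus_{i\geq2}\Phi_i,\qquad \Psi=\bigoplus_{i\geq2}\Psi_i.\]
The spaces $U$ and $N^\perp$ are finite dimensional. An element $\phi\in\Phi$ defines a form on $N$, namely the sum of its components. For $F\in\Ff$ let
\[R(F)=\{\phi\in\Phi:\ \phi\text{ is continuous on }F\cap N\}.\]
Dually we have $R_*(F)\subset\Psi$ for $F\in\Ff_*$.

In type (BD) there is one more invariant. Suppose that $\Phi=\Phi_i$ for some $i$, and that $C\in\Cc_1$ contains $C^\perp$. For $\phi\in R(C)$ choose $y\in N_i$ with $\phi=\omega(y,\cdot)$ on $C\cap N_i$, and put
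\[q(\phi)=2\phi(y)-\omega(y,y).\]
This is a quadratic form on $R(C)$. We check in Section \ref{S-marks} that $R$, $R_*$ and $q$ do not change when the $\P_i$ are conjugated independently.

\subsection{Main results}

\begin{theorem}\label{T1}
Suppose that $\ell=2$, or that $\P_2,\ldots,\P_\ell$ are dense. Then $\X$ is of finite type if and only if the following conditions and their duals hold.
\begin{itemize}
\item[\rm(C1)] There are no distinct $i,j\geq2$ with $\Phi_i\neq0$ and $\Psi_j\neq0$.
\item[\rm(C2)] $R(F^\perp)=0$ for every non-closed $F\in\Ff_*$.
\item[\rm(C3)] $\dim R(F)\leq1$ for every nonzero $F\in\Ff$, and $R(F)=0$ for all but finitely many $F\in\Ff$.
\item[\rm(C4)] If $U\neq0$, then $\dim\Phi_\gamma\leq1$ for all $\gamma$.
\end{itemize}
In type (BD) two of these conditions are relaxed. In {\rm(C2)}, if $F$ is isotropic, $R(F^\perp)$ may be a line on which $q\neq0$. In {\rm(C3)}, if $F=F^\perp$, $R(F)$ may be a plane on which $q$ is not identically zero.
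\end{theorem}

In the remaining cases all nests are finite. A \emph{configuration} is a finite-dimensional space $M$ with flags $\{C(M)\}_{C\in\Cc_i}$, $1\leq i\leq\ell$, whose blocks $M_b$ satisfy $\dim M_b\leq\dim V_b$. In type (BCD), $M$ has a nondegenerate form of the same kind as $\omega$, and $C(M)^\perp=C^\perp(M)$. For an infinite gap $\gamma$, let $R_\gamma\subset\Phi_\gamma\oplus\Phi$ consist of the elements whose sum is continuous on $C''_\gamma\cap N$. Let $T(M)$ be the space of all
\[t=((t_\gamma),(t_i))\in\bigoplus_\gamma(\Phi_\gamma\otimes M_\gamma)\oplus\bigoplus_{i\geq2}(\Phi_i\otimes M_i)\]
such that, for every infinite gap $\gamma$ and every $\psi\in M^*$ vanishing on $C'_\gamma(M)+U(M)$,
\[(\psi(t_\gamma),\psi(t_2),\ldots,\psi(t_\ell))\in R_\gamma.\]
The dual construction gives a space $T_*(M)$.

\begin{theorem}\label{T2}
Let $\G=\GL(\infty)$ and $\ell\geq3$, and suppose that $\P_2,\ldots,\P_\ell$ are not all dense. Then $\X$ is of finite type if and only if $\bar\X$ is of finite type, {\rm(C1)}, {\rm(C2)} and their duals hold, and
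\[\dim T(M)+\dim T_*(M)\leq1\]
for every indecomposable configuration $M$.
\end{theorem}

This is a finite numerical test. When $\bar\X$ is of finite type, \cite[Theorems 2.4 and 2.6, Proposition 3.2]{MWZ1} shows that an indecomposable configuration has only scalar endomorphisms. Moreover, the indecomposables are the one-dimensional configurations and those formed by three flags in general position whose nonzero block dimensions are, up to order,
\begin{gather*}
(3^2),(2^3),(2,1^4);\qquad (4,2),(2^3),(1^6);\qquad (m-1,1),(1^m),(1^m);\\
(m+1,m),(m,m,1),(1^{2m+1});\qquad (m,m),(m,m-1,1),(1^{2m})
\end{gather*}
with $m\geq2$.

\begin{theorem}\label{T3}
Let $\G=\O(\infty)$ or $\Sp(\infty)$, let $\ell\geq3$, and suppose that some $\P_i$ is not splitting. If $\X$ is of finite type, then $\ell=3$, $\bar\X$ is of finite type and, up to exchanging $\P_2$ and $\P_3$, we have $\Phi_3=0$ and one of the following holds. Here $K$ is the smallest nonzero member of $\Cc_1$.
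\begin{itemize}
\item[\rm(a)] $\Phi_2=0$, and $\dim\Phi_\gamma\leq1$ for all $\gamma$.
\item[\rm(b)] $\Phi_2$ is a line $\C\phi$, all $\Phi_\gamma$ vanish, and $R(K)=0$.
\item[\rm(c)] $\Phi_2=R(K)$ is a line $\C\phi$, all $\Phi_\gamma$ vanish, $K=K^\perp$, and $\G=\O(\infty)$.
\end{itemize}
Conversely, assume these conditions.
\begin{itemize}
\item[\rm(i)] If $\P_2$ is dense, then $\X$ is of finite type.
\item[\rm(ii)] Let $\G=\Sp(\infty)$ and let $\P_2$ not be dense. Then $\X$ is of finite type if and only if {\rm(b)} holds and either $\dim U_3=1$, or each of $\Cc_1$, $\Cc_3$ has only one nonzero isotropic member.
\item[\rm(iii)] In all cases, $\X$ is of finite type if and only if $\Aut(M)$ has finitely many orbits on $Y(M)$ for every configuration $M$. Here, with all subspaces taken in $M$,
\[Y(M)=\begin{cases}
\bigoplus_{\gamma:\,\Phi_\gamma\neq0}(U\cap C''_\gamma)/(U\cap C'_\gamma)&\text{in {\rm(a)}},\\
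(U_3\cap N_2)/(U_3\cap U_2)&\text{in {\rm(b)}}.
\end{cases}\]
In {\rm(c)}, $Y(M)$ is the set of classes $y\in N_2/(U_2+K\cap N)$ such that $y\notin K+U$ or $\omega(y,y)=q(\phi)$. It suffices to test one suitable $M$ for each orbit of $\bar\X$.
\end{itemize}
\end{theorem}

Finally we allow determinant conditions. In type (A), let $\tau_i$ be the character of $\P_i^+$ given by the product of the determinants on the infinite blocks. Let $J=\{i:\tau_i(\P_i)\neq\C^\times\}$.

\begin{theorem}\label{T4}
Let $\P_1,\ldots,\P_\ell$ be arbitrary parabolic subgroups. In type (BCD), and in type (A) with $|J|\leq1$, $\X$ is of finite type if and only if $\X^+$ is. In type (A) with $|J|\geq2$ one must add the following condition: for a point $x$ in each orbit of $\X^+$, the map $(\tau_i)_{i\in J}$ sends the stabilizer $\G_x$ onto $(\C^\times)^J/\C^\times$.
\end{theorem}

\begin{corollary}\label{C1}
A parabolic subgroup $\P$ has finitely many orbits on $\G/\P$ if and only if its nest is large and its infinite gap $b$ satisfies the following. In type (A), $\dim\Phi_b+\dim\Psi_b\leq1$ and $\P=\P^+$. In type (BCD), $\Phi_b=0$.
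\end{corollary}

\begin{example}
Let $\G=\GL(\infty)$. Take $\phi_1,\ldots,\phi_r\in V^*$ linearly independent modulo $V_*$, and let $\mathbf Z$ be the product of the orbits of the dense hyperplanes $\ker\phi_i$.

(a) By Theorem \ref{T1}, $\mathbf Z$ is of finite type for every $r$. The proof shows that it is a single orbit.

(b) By Theorem \ref{T2}, $\mathbb P(V_*)^3\times\mathbf Z$ is of finite type, since all $T(M)$ and $T_*(M)$ vanish. For $r\geq1$ the product $\mathbb P(V)^3\times\mathbf Z$ is not, since three lines in a plane give $\dim T(M)=2r$.

(c) Let $(e_k)_{k\in\mathbb Z}$ be a basis whose dual family spans $V_*$. Let $\mathbf B$ be the Borel subgroup which preserves all $\langle e_k:k\leq n\rangle$, and let $\P$ be the stabilizer of $\ker\phi$, where $\phi(e_k)=1$ for all $k$. Then $R(F)=0$ for all $F\neq0$, and the proof of Theorem \ref{T1} gives $\G=\mathbf B\P$.
\end{example}

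Section \ref{S2} contains preliminaries and the proof of Proposition \ref{P-hull}. Theorem \ref{T1} is proved in Sections \ref{S3} and \ref{S5}. Between them, Section \ref{S4} describes the orbits in a fibre of $\X\to\bar\X$ by means of a linear representation. Sections \ref{S6}--\ref{S8} prove the other three theorems.

\section{Preliminaries on nests and marks}\label{S2}

\subsection{Two lemmas from linear algebra}
We use a standard consequence of the Krull--Schmidt theorem. If two idempotents $e,f$ of a finite-dimensional unital algebra are \emph{equivalent}, that is, $e=ab$ and $f=ba$ for some $a,b$, then $1-e$ and $1-f$ are equivalent, and $e,f$ are conjugate. The passage to isometries by a square root is the classical device used in \cite[Proposition 2.1]{MWZ2}. Both lemmas also hold in finite dimension.

\begin{lemma}\label{L-unit}
Let $\fa\subset V\otimes V_*$ be a subalgebra. Let $m,m'$ belong to a right $\fa$-module and $n,n'$ to a left one. Suppose that $g,h\in1+\fa$ satisfy
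\[mg=m',\quad gn'=n,\qquad m'h=m,\quad hn=n'.\]
Then $g$ can be chosen invertible. In type (BCD), suppose also that $\fa^*=\fa$, that the left module is the right one with $x$ acting as $x^*$, and that $(n,n')=(m,m')$. Then $g$ can be chosen in $\G$.
\end{lemma}

\begin{proof}
We may assume $\dim\fa<\infty$. Choose a polynomial $p$ with $p(1)=1$ such that $e=p(gh)$ and $f=p(hg)$ are the Fitting projections onto the invertible parts of $gh$ and $hg$. Then $eg=gf$ realizes an equivalence of $e$ and $f$. Let $w=(1-e)w(1-f)\in\fa$ realize an equivalence of $1-e$ and $1-f$. The element $u=eg+w$ is invertible. Since $me=m$ and $fn'=n'$, we have $mu=m'$ and $un'=n$.

In type (BCD) these equalities give $muu^*=m$. Let $s$ be a square root of $uu^*$ which is a polynomial in $uu^*$ taking the value $1$ at $1$. Then $s^{-1}u\in\G$ and $ms^{-1}u=m'$.
\end{proof}

For linear maps $\alpha$ and $\beta$ and a tensor $x$, we write $\alpha x=(\alpha\otimes1)(x)$ and $x\beta=(1\otimes\beta)(x)$.

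\begin{lemma}\label{L-glue}
Let $\alpha:Z\to Q$ and $\beta:Z_*\to Q_*$ be linear maps. Let $\fq=\sum_kF_k\otimes F_{k*}$, where the $F_k$ form a chain in $Z$ and the $F_{k*}$ form a chain in $Z_*$. If $\delta\in\alpha\fq$, $\eps\in\fq\beta$ and $\alpha\eps=\delta\beta$, then some $x\in\fq$ satisfies $\alpha x=\delta$ and $x\beta=\eps$.
\end{lemma}

\begin{proof}
Write $\delta=\alpha x'$ and $\eps=x''\beta$ with $x',x''\in\fq$. We may assume that the chains are finite. Choose a basis $(z_r)$ of $Z$ compatible with $\ker\alpha$ and the $F_k$, and a basis $(\psi_s)$ of $Z_*$ compatible with $\ker\beta$ and the $F_{k*}$. Then $\fq$ is spanned by some of the $z_r\otimes\psi_s$. The hypothesis says that $x'_{rs}=x''_{rs}$ whenever $\alpha(z_r)\neq0$ and $\beta(\psi_s)\neq0$. Take $x_{rs}=x'_{rs}$ if $\alpha(z_r)\neq0$, and $x_{rs}=x''_{rs}$ otherwise.
\end{proof}

\subsection{Finite nests and summands}
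A basis of $V$ is \emph{admissible} if its dual family spans $V_*$ and, in type (BCD), it consists of mutually orthogonal hyperbolic pairs and at most one further vector orthogonal to them. The next argument goes back to Mackey \cite{Mackey}.

\begin{lemma}\label{L-split}
The members of a finite nest are spanned by subsets of one admissible basis.
\end{lemma}

\begin{proof}
For $v\in C''_b\setminus C'_b$ choose $\psi\in C_b'^\perp$ with $\psi(v)=1$. The idempotent $v\otimes\psi$ preserves the nest. Dually, we may prescribe $\psi$. In type (BCD), choose $w\in C_b'^\perp$ such that $\langle v,w\rangle$ is a nondegenerate line or plane, and use the orthogonal projection onto it. In each case the kernel of the idempotent inherits a nest. Repeating the construction in the kernel, we exhaust $V$ and $V_*$ in countably many steps. Anisotropic lines occur only in the block with $b=b^\perp$, and we combine them in pairs.
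\end{proof}

\begin{proof}[Proof of Proposition \ref{P-hull}]
The sets $\X^+$ and $\bar\X$ are equivariant quotients of $\X$. Suppose that $\Cc_i$ and $\Cc_j$ are nontrivial, with $i\neq j$. Choose nontrivial finite subnests, the first having $m$ gaps. They are splitting by Lemma \ref{L-split} and give a product of finite type, so one of them is large. By \cite[Lemma 4.2]{FP}, the orbit sets of the finite-dimensional double flag varieties which exhaust this product inject into its orbit set. These varieties eventually have at least $m/2$ orbits. Indeed, take a nontrivial member of the second flag and let it run over its coordinate positions. The vectors of dimensions which it induces in the $m$ blocks are orbit invariants, and they span an affine space of dimension at least $\lfloor m/2\rfloor$. Hence $m$ is bounded. Thus $\Cc_i$ and $\Cc_j$ are finite and one of them is large, which gives (\ref{standing}).
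\end{proof}

Suppose that $\Cc_1$ is finite. For $\bar x\in\bar\X$, let $\fs$ be the algebra of finitary operators preserving the nests of $\bar x$. A \emph{summand} of $\bar x$ is the image $M$ of an idempotent $e\in\fs$, self-adjoint in type (BCD). It is a configuration, and its \emph{complement} is $V'=\ker e$.

Every configuration is a summand of some point of $\bar\X$. Indeed, each nest separately has a summand with the prescribed block dimensions, and an element of $\G$ moves this summand and its flag to the required position.

We shall also use \emph{standard} summands of a given point $\bar x$. Take an admissible basis $E$ compatible with the first nest. Let $M=\langle E_0\rangle$, where $E_0\subset E$ is finite, is stable under pairing in type (BCD), and is so large that $U\subset M$ and $V'=\langle E\setminus E_0\rangle\subset N$. We also require $E_0$ to contain the unpaired vector, if any, and the vectors belonging to finite blocks. Then $V'=\bigoplus V'_\gamma$, summed over the infinite gaps $\gamma$.

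\subsection{Marks}\label{S-marks}
Let $\alpha_b:V_b\to Q_b=C''_b/A_b$ and $\beta_b:V_{b*}\to Q_{b*}=C_b'^\perp/B_b$ be the quotient maps. A finitary operator has the same image on a subspace and on its closure. Hence $\P^+$ acts trivially on $Q_b$ and $Q_{b*}$. We may therefore keep these spaces fixed, and view a point of $\bar\P/\P^+$ as a family of maps $(\alpha'_b,\beta'_b)$. In type (BCD) it is always understood that $\beta'_b=\alpha'_{b^\perp}$.

\begin{lemma}\label{L-fibre}
For a finite nest, the points of $\bar\P/\P^+$ are exactly the families such that, for all $b$,
\[\delta_b:=\alpha'_b-\alpha_b\in Q_b\otimes V_{b*},\qquad \eps_b:=\beta_b-\beta'_b\in V_b\otimes Q_{b*},\]
and
\begin{equation}\label{compat}
\alpha_b\eps_b=\delta_b\beta'_b.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha'_b=\alpha_b(1+x)$ and $\beta_b=(1+x)\beta'_b$, both sides of (\ref{compat}) equal $\alpha_bx\beta'_b$. Conversely, the conditions are symmetric in the two families. The maps $\alpha'_b,\beta'_b$ are surjective, since nonzero marks are discontinuous. Apply Lemma \ref{L-glue} with $\fq=V_b\otimes V_{b*}$ in both directions, and then Lemma \ref{L-unit}. The resulting automorphisms of the blocks lift to $\bar\P$ by Lemma \ref{L-split}. In type (BCD) we do this for one gap in each pair $\{b,b^\perp\}$.
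\end{proof}

In type (A), if $\Psi_b=0$, then $\delta_b$ is arbitrary. In type (BCD), suppose that $b=b^\perp$ and $\Phi_b=\C\phi$. Condition (\ref{compat}) for the form $\phi+\omega(y,\cdot)$ is void in type (C), and in type (BD) it reads
\begin{equation}\label{quadric}
2\phi(y)+\omega(y,y)=0.
\end{equation}

We now check that $R$ and $q$ are well defined. A form on $F$ is continuous if and only if it vanishes on $F\cap W^\perp$ for some finite-dimensional $W\subset V_*$. Finitely many elements of $\G$ fix some such $W^\perp$ pointwise. Hence $R(F)$ and $R_\gamma$ do not depend on the point of $\X$.

To treat $q$, we may replace $\Cc_1$ by $\{0,C^\perp,C,V\}$. The vector $y$ exists, because $\phi$ vanishes on $U_i$ and is continuous on the closed space $C\cap N_i$. Let $M$ be a summand containing $y$, and let $y_M\in M\cap N_i$ represent $\phi$ on $M\cap N_i$. Then $y-y_M$ lies in the isotropic space $(C^\perp+U_i)\cap N_i$, whence $q(\phi)=\omega(y_M,y_M)$. So $q(\phi)$ is the squared length of $\phi$ on $M_i$ for all large $M$. This number depends neither on $y$ nor on the point of $\X$.

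\subsection{Cancellation}
Let $\Cc_1$ be finite, and let $M=eV$ be a summand of $\bar x$. There is a point $x\in\X$ over $\bar x$ whose marks vanish on the blocks of $M$ and on their duals. Indeed, in an infinite block the spaces $\ker\alpha_b$ and $\ker\beta_b$ are in nondegenerate duality. So their tensor product contains an idempotent of the same rank as the one induced by $e$, self-adjoint if $b=b^\perp$, and we can move one to the other.

The point $x$ induces marked nests in $V'$. Let $\X'\subset\X$ be the product of their orbits under the classical ind-group $\G'$ of $V'$. We say that $\X'$ is obtained by \emph{cancelling} $M$. The spaces of marks and the invariants $R$, $R_*$, $q$ are unchanged.

\begin{lemma}\label{L-cancel}
If $\X$ is of finite type, then so is $\X'$.
\end{lemma}

\begin{proof}
Let $y,z\in\X'$ and $gy=z$ with $g\in\G$. Let $\fa$ be the algebra of finitary operators which preserve all subspaces of $z$ in $V$ and $V_*$. As $y$ and $z$ agree on $M$, both $ge$ and $eg^{-1}$ lie in $\fa$. Hence $ugeg^{-1}u^{-1}=e$ for some invertible $u\in1+\fa$. The restriction $h$ of $ug$ to $V'$ carries $y$ to $z$. In type (BCD), $h^*h$ fixes $y$, and we replace $h$ by $h(h^*h)^{-1/2}$, using a polynomial square root. Thus $\X'/\G'$ injects into $\X/\G$.
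\end{proof}

\section{Proof of the direct implication in Theorem \ref{T1}}\label{S3}

In this section $\X$ is of finite type and $\ell$ is arbitrary. An affine quadric whose quadratic part has rank at least $2$ lies in no hyperplane, and it is irreducible if the rank is at least $3$. We apply such facts in sufficiently large finite-dimensional subspaces.

\begin{proposition}\label{P-nec}
Conditions {\rm(C1)--(C3)} and their duals hold, with the relaxations stated in type (BD).
\end{proposition}

\begin{proof}
If $\P_2,\ldots,\P_\ell$ are not all dense, cancel a summand which contains all finite blocks of $\Cc_2,\ldots,\Cc_\ell$ and meets only infinite blocks of $\Cc_1$, and discard the factors which become points. So we may assume that $\P_2,\ldots,\P_\ell$ are dense. We fix the first component of a point $x\in\X$ and let $\P_1$ act on the others. Write $\phi_x$ for the form on $V$ defined by $\phi\in\Phi$ at $x$.

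Let $0\neq\phi\in R(F)$, and in type (BCD) assume that $\phi$ lies in one $\Phi_i$. Let $\Omega_F$ be the set of those forms $\phi_x$ which vanish on $F$. Choose $\psi_0\in V_*$ such that $\phi_0=\phi-\psi_0$ vanishes on $F$. By Lemma \ref{L-fibre}, $\Omega_F=\phi_0+F^\perp$ in types (A) and (C). In type (BD), $\Omega_F$ consists of the forms $\phi_0+y$ with $y\in F^\perp$ and
\begin{equation}\label{Omega}
2\phi_0(y)+\omega(y,y)=2\phi(\psi_0)-\omega(\psi_0,\psi_0).
\end{equation}
If $F$ is closed and contains $F^\perp$, this equation is simply $q(\phi)=0$.

\smallskip
\emph{Conditions {\rm(C1)} and {\rm(C2)}.} Let $F\in\Ff_*$ be non-closed, let $C=F^\perp$, and let $\phi\in R(C)$ be as above. Choose a nonzero form $v$ on $C^\perp$ which vanishes on $F$. Let $g\in\P_1$, and let $\phi'\in V^*$ vanish on $C$. On the finite-dimensional image of $g-1$, the form $\phi'$ agrees with an element of $C^\perp$. Therefore
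\[\phi'g-\phi'\in C^\perp(g-1)=F(g-1)\subset F.\]
So $v(\phi'-\phi_0)$ is a $\P_1$-invariant function on $\Omega_C$, and it takes finitely many values. This is impossible in types (A) and (C). In type (BD) it is impossible when $F$ is not isotropic: then $C\subset F$, and $\omega$ has infinite rank on $C^\perp$ because $F$ is not closed. When $F$ is isotropic, it forces $q(\phi)\neq0$.

Apply this to a pair $(\P_j,\P_i)$ of dense subgroups with $\Psi_j\neq0$. Here $F$ is dense in $V_*$ and $C=0$, so $\Phi_i=0$. This is (C1). In type (BCD) it shows that $\Phi$ is one of the $\Phi_i$, so our assumption on $\phi$ is automatic. Now (C2) follows, since a complex quadratic space without isotropic vectors has dimension at most $1$.

\smallskip
\emph{The bound in {\rm(C3)}.} The space $R_x(F)=\{\phi:\phi_x|_F=0\}$ depends only on the orbit of $x$. Let $F\neq0$ and let $\Pi\subset R(F)$ be a plane. In type (BCD), $\P_1$ is not dense, as otherwise (C2) would give $\Phi=0$. So in this type we may shrink $F$ and assume that it is isotropic.

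Let $\phi,\phi'$ be a basis of $\Pi$, and suppose that $\Omega_F\neq\emptyset$ for $\phi$. We claim that $R_x(F)\cap\Pi=\C\phi$ for some $x$. In type (A) the two forms can be changed independently by elements of $V_*$. In type (BCD), suppose that both vanish on $F$ at some point. Their common kernel is dense, so there are $z,y\in\ker\phi$ with $\phi'(z)=1$, $\phi'(y)=0$ and $y\notin F^\perp$. The element $z\otimes y\mp y\otimes z$ of the Lie algebra of $\G$ kills $\phi$ and sends $\phi'$ to $y$. Its one-parameter group yields the required $x$.

Hence $\Omega_F=\emptyset$ for all but finitely many lines of $\Pi$. This forces type (BD) with $F^\perp$ isotropic, so $L=F^\perp$ is the closure of $F$ and $L=L^\perp$. Equation (\ref{Omega}) is solvable if $\phi\notin R(L)$, and for $\phi\in R(L)$ it is solvable exactly when $q(\phi)=0$. Thus $\Pi\subset R(L)$ and $q|_\Pi\neq0$, and (C2) gives $F=L$.

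Since this holds for every plane in $R(L)$, the $q$-isotropic spaces $R_x(L)$ have dimension at most $1$. Every isotropic line occurs among them, so $\dim R(L)=2$. The argument applies to every nonzero member of $\Ff$ inside $L$, so $\Cc_1=\{0,L,V\}$. By (C2) the only non-isotropic member of $\Ff$ is $V$, and $R(V)=0$. Therefore the original $F$ was $L$, and we are in the stated exception.

\smallskip
\emph{Finiteness in {\rm(C3)}.} The spaces $R(F)$ decrease with $F$ and are finite dimensional for $F\neq0$. If infinitely many are nonzero, one $\phi\neq0$ lies in $R(C)$ for infinitely many $C\in\Cc_1$. In type (BCD) we may take these $C$ isotropic. For two of them, $C\subsetneq\tilde C$, some element of $\Omega_C$ does not vanish on $\tilde C$. In type (BD) this holds because $\omega$ has rank at least $2$ on $C^\perp$. Long chains of such subspaces give arbitrarily many orbits, a contradiction.
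\end{proof}

Part (a) of the next lemma gives (C4), and completes the proof of the direct implication.

\begin{lemma}\label{L-line}
Let $i,j\geq2$ be distinct, with $U_j\neq0$. If $\ell=2$, omit $i$ and read $\Phi_i=0$.
\begin{itemize}
\item[\rm(a)] $\dim\Phi_\gamma+\dim\Phi_i\leq1$ for every infinite gap $\gamma$.
\item[\rm(b)] If $\Phi_i\neq0$, then $\Psi_i\cap R_*(C^\perp)=0$ for all $C\in\Cc_1\setminus\{0,V\}$, except possibly in type (BD) when $\Cc_1=\{0,C,V\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Forget the other factors and the marks of $\P_j$. After cancelling a summand which meets only infinite blocks of $\Cc_1$, we may assume that $\P_i$ is dense and that $\G/\P_j$ is the set of lines $\C u$, isotropic in type (BCD). The stabilizer of any point of $\G/\P_1\times\G/\P_i$ has finitely many orbits on these lines.

(a) Otherwise there are two independent marks $\phi,\phi'$, each in $\Phi_\gamma$ or in $\Phi_i$. The common kernel of $\Phi_i$ is dense, so independent marks in $\Phi_i$ take arbitrary values on a basis of a suitable plane, isotropic in type (BCD). Moving such a plane into $C''_\gamma$, we make $\phi,\phi'$ independent on $C''_\gamma$. Then $\phi(u)/\phi'(u)$ is an invariant of the lines in $C''_\gamma$. It takes infinitely many values, because in type (BD) the form $\omega$ is zero or of infinite rank on $C''_\gamma$.

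(b) Let $0\neq\phi\in\Phi_i$, and let $0\neq v\in\Psi_i$ be continuous on $C^\perp$. In type (BD) we may assume that $C^\perp$ is the smallest nonzero member of $\Cc_1$, so that $C^\perp\subsetneq C$. At a general point we have $\phi|_C\neq0$ and $v|_{C^\perp}\neq0$. Then $v|_{C^\perp}$ is the evaluation at some $u_0\notin C$. The stabilizer preserves the affine space $u_0+C$, so $\phi(u)$ is an invariant of the line $\C u$ for $u\in u_0+C$. In types (A) and (C) it takes infinitely many values.

In type (BD), $u$ must satisfy $\omega(u,u)=0$. This equation has degree two on $u_0+C$, and along a suitable vector of $C^\perp$ it has degree one with constant leading coefficient. So it defines an irreducible hypersurface which is not a hyperplane. Again $\phi(u)$ takes infinitely many values.
\end{proof}

\section{The fibres of $\X\to\bar\X$ and a key proposition}\label{S4}

Fix $\bar x\in\bar\X$, with stabilizer $\St$ and fibre $Z\subset\X$. The $\G$-orbits over $\G\bar x$ correspond to the $\St$-orbits on $Z$. A point of $Z$ is written $(\alpha,\beta)=(\alpha_b,\beta_b)_b$, where $b$ runs over the infinite gaps of all the nests. Put $Q=\bigoplus_{i\geq2}Q_i$.

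For two points $(\alpha,\beta)$ and $(\alpha',\beta')$ of $Z$, define $A_\gamma$ by $\alpha$ and $B_\gamma$ by $\beta'$, and set
\[\fq=\sum_{C\in\Cc_1}(C\cap N)\otimes(C^\perp\cap U^\perp)+\sum_\gamma(A_\gamma\cap N)\otimes(B_\gamma\cap U^\perp).\]
This space preserves all the nests, and $\alpha_\gamma\fq=0$, $\fq\beta'_\gamma=0$ for all $\gamma$.

\begin{lemma}\label{L-q}
Assume {\rm(C1)}. If $\delta\in\alpha\fq$ and $\eps\in\fq\beta'$ satisfy (\ref{compat}), then $\alpha x=\delta$ and $x\beta'=\eps$ for some $x\in\fq$.
\end{lemma}

\begin{proof}
If $\Phi=0$ or $\Psi=0$, one of the two equations is void. Otherwise only one factor $i\geq2$ has marks, and we apply Lemma \ref{L-glue} to the image of $\fq$ in $V_i\otimes V_{i*}$.
\end{proof}

For the rest of this section we assume that $\Cc_1$ is finite, that (C1), (C2) and their duals hold without relaxation, and that all $R_\gamma$ and $R_{\gamma*}$ are finite dimensional. The projection to $\Phi$ embeds $R_\gamma$ in $R(A_\gamma)$. Since $B_\gamma^\perp=C'_\gamma$, condition (C2) gives
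\begin{equation}\label{C2bis}
\Psi_\gamma\neq0\ \Longrightarrow\ R(C'_\gamma)=0\ \Longrightarrow\ R_\gamma=0.
\end{equation}

For an infinite gap $\gamma$, let
\[D_\gamma=C''_\gamma\cap N,\qquad D_{\gamma*}=(C'_\gamma+U)^\perp,\]
and let $\alpha^\gamma=(\alpha_\gamma,\alpha_2,\ldots,\alpha_\ell):D_\gamma\to Q_\gamma\oplus Q$. The operators in $D_\gamma\otimes D_{\gamma*}$ belong to $\fs$ and act as zero on the other blocks of $\Cc_1$. Let $I_\gamma\subset Q_\gamma\oplus Q$ be the annihilator of $R_\gamma$. Any form which kills $\alpha^\gamma(D_\gamma)$ lies in $R_\gamma$, so
\begin{equation}\label{I}
I_\gamma\subset\alpha^\gamma(D_\gamma).
\end{equation}

Let $\Nn\subset\bigoplus_bQ_b\otimes V_{b*}$ be the sum of the natural images of the spaces $I_\gamma\otimes D_{\gamma*}$, and let $\Vv$ be the quotient by $\Nn$. It is a right $\fs$-module. Dually we get $\Nn_*$ and a left module $\Vv_*$. Set $\Ww=\Vv\oplus\Vv_*$ in type (A), and $\Ww=\Vv$ in type (BCD). For a summand $M=eV$, let $\Ww(M)$ be $\Vv e\oplus e\Vv_*$ or $\Vv e$ accordingly. By the definition of $T$,
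\[(\Vv e)^*=T(M),\qquad (e\Vv_*)^*=T_*(M).\]
Consider a one-dimensional configuration of type (A) which lies in an infinite block $\gamma$ and in the infinite blocks of the other nests. It has $T=R_\gamma$, since the conditions for lower gaps follow from the one for $\gamma$, and the others are void. Hence for a standard summand $M$,
\begin{equation}\label{W}
\Ww=\Ww(M)\oplus\bigoplus_\gamma(R_\gamma^*\otimes V'_{\gamma*})\oplus\bigoplus_\gamma(V'_\gamma\otimes R_{\gamma*}^*),
\end{equation}
where the last sum is omitted in type (BCD).

Fix a base point $(\alpha^0,\beta^0)\in Z$. Choose a standard summand $M_0=e_0V$ so large that, at this point, the continuous forms in each $R_\gamma$ vanish on $D_\gamma\cap\ker e_0$, and dually. Define $\xi:Z\to\Ww$ by
\[\xi(\alpha,\beta)=\big(\alpha-\alpha^0(1-e_0)+\Nn,\ \beta-(1-e_0)\beta^0+\Nn_*\big),\]
keeping only the first component in type (BCD).

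\begin{proposition}\label{P-key}
{\rm(a)} The map $\xi$ is $\St$-equivariant and induces an injection $Z/\St\hookrightarrow\Ww/\St$.

{\rm(b)} For every summand $M$, the map $\Ww(M)/\Aut(M)\to\Ww/\St$ is injective.
\end{proposition}

\begin{proof}
(a) Let $x\in\fs$. Expanding in the admissible basis, we write $(1-e_0)x$ as a finite sum of tensors $v\otimes\psi$, where $v\in V'_\gamma$ and $\psi\in D_{\gamma*}$ for some $\gamma$. By the choice of $M_0$, it follows that $\alpha^0(1-e_0)x\in\Nn$. With the dual statement, this proves equivariance.

Now let $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same image. Then $\delta=\alpha'-\alpha\in\Nn$ and $\eps=\beta-\beta'\in\Nn_*$ satisfy (\ref{compat}). We shall find $x\in\fs$ with $\alpha x=\delta$ and $x\beta'=\eps$. Exchanging the two points and using Lemma \ref{L-unit} then shows that they are $\St$-conjugate.

\smallskip
\emph{Step 1: the blocks of $\Cc_1$.} For each infinite gap $\gamma$ we construct $x_\gamma\in D_\gamma\otimes D_{\gamma*}$ which solves both equations in the block $\gamma$ and satisfies $\alpha x_\gamma\in\Nn$, $x_\gamma\beta'\in\Nn_*$. If $\gamma$ has no marks, take $x_\gamma=0$.

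If $\Phi_\gamma\neq0$ and $\Psi_\gamma\neq0$, then $R_\gamma=R_{\gamma*}=0$ by (\ref{C2bis}), so the two inclusions are automatic. By (\ref{I}) and its dual, Lemma \ref{L-glue} applies to the image of $D_\gamma\otimes D_{\gamma*}$ in $V_\gamma\otimes V_{\gamma*}$ and provides $x_\gamma$.

Suppose that $\Phi_\gamma\neq0$ and $\Psi_\gamma=0$. Write $\delta$ as the sum of the images of elements $\delta^{\gamma'}\in I_{\gamma'}\otimes D_{\gamma'*}$. Only $\delta^\gamma$ contributes to the block $\gamma$. By (\ref{I}) we can choose $x_\gamma$ with $\alpha^\gamma x_\gamma=\delta^\gamma$. Then $x_\gamma\beta'\in\Nn_*$, because $R_{\gamma*}=0$. The remaining case is dual.

Subtract $\sum\alpha x_\gamma$ from $\delta$ and $\sum x_\gamma\beta'$ from $\eps$. This preserves (\ref{compat}). So we may assume that $\delta\in\Nn$ and $\eps\in\Nn_*$ vanish in all blocks of $\Cc_1$.

\smallskip
\emph{Step 2: the other blocks.} Decompose the new $\delta$ as before. The image of $\delta^\gamma$ in $Q_\gamma\otimes V_{\gamma*}$ is zero, so
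\[\delta^\gamma\in I_\gamma\otimes(C_\gamma''^\perp\cap U^\perp)+(I_\gamma\cap Q)\otimes D_{\gamma*}.\]
The first term maps into $\alpha\fq$ by (\ref{I}). If $\Psi_\gamma=0$, so does the second, because $I_\gamma\cap Q\subset\alpha^\gamma(A_\gamma\cap N)$ and $D_{\gamma*}=B_\gamma\cap U^\perp$. If $\Psi_\gamma\neq0$, then $\alpha^\gamma(C'_\gamma\cap N)=Q$ by (\ref{C2bis}), with the same conclusion. Thus $\delta\in\alpha\fq$, and dually $\eps\in\fq\beta'$. Lemma \ref{L-q} provides $x$.

\smallskip
(b) Suppose that $g\in\St$ relates two points of $\Ww(M)$, where $M=eV$. Apply Lemma \ref{L-unit} to the algebra $e\fs e$ and the elements $ege+1-e$ and $eg^{-1}e+1-e$.
\end{proof}

\section{Proof of the inverse implication in Theorem \ref{T1}}\label{S5}

Assume the conditions of the theorem. If $\ell=2$ and $\P_2$ is not dense, we first show that $\G/\P_1\times\G/\bar\P_2$ is of finite type. We know that $\bar\X$ is. For the pair $(\P_1,\bar\P_2)$ all $R_\gamma$ and $R_{\gamma*}$ vanish, so Section \ref{S4} applies and $\Ww=\Ww(M)$ for a standard summand $M$. Moreover
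\[T(M)=\bigoplus_\gamma\Phi_\gamma\otimes\big((U\cap C''_\gamma)/(U\cap C'_\gamma)\big),\]
and $T_*(M)$ is given by the dual formula with $N^\perp$ in place of $U$. Choose a basis of $M$ compatible with both flags. By (C4) and the inclusion $U\subset N$, its diagonal torus acts on $\Ww(M)$ with linearly independent weights of multiplicity one. So the torus has finitely many orbits, and Proposition \ref{P-key} gives the assertion.

In both cases of the theorem, it remains to fix the first component and the nests $\Cc_2,\ldots,\Cc_\ell$, and to vary the marks of the factors $i\geq2$. We view these as maps $\alpha:N\to Q$ and dually $\beta$. The annihilator of $\alpha(F\cap N)$ in $\Phi$ is contained in $R(F)$. In type (BD) it is $q$-isotropic if $F$ is closed and contains $F^\perp$. Hence (C3) leaves only finitely many possibilities for the family $(\alpha(F\cap N))_{F\in\Ff}$, and (C2) gives
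\begin{equation}\label{onto}
\alpha(F^\perp\cap N)=Q\quad\text{for every non-closed }F\in\Ff_*.
\end{equation}
Both statements remain true under the relaxations. So it suffices to prove that $(\alpha,\beta)$ and $(\alpha',\beta')$ are conjugate if they have the same family and the same dual family.

We claim that $\delta=\alpha'-\alpha$ lies in $\alpha\fq$. We have $\delta(F\cap N)\subset\alpha(F\cap N)$ for all $F\in\Ff$. Choose a basis of the image of $\delta$ compatible with the chain $(\alpha(F\cap N))_F$. This expresses $\delta$ as a sum of nonzero terms $a\otimes\psi$ with $\psi\in U^\perp$ such that
\begin{equation}\label{term}
\psi(F\cap N)\neq0\ \Longrightarrow\ a\in\alpha(F\cap N)\qquad(F\in\Ff).
\end{equation}
Consider one term, and let $C\neq V$ be the largest member of $\Cc_1$ with $\psi(C\cap N)=0$. It exists because $N=V$ or $\Cc_1$ is finite. Since $(C\cap N)^\perp=C^\perp+N^\perp$ and $N^\perp\subset U^\perp$, we may assume $\psi\in C^\perp\cap U^\perp$. If $a\in\alpha(C\cap N)$, then $a\otimes\psi\in\alpha\fq$.

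Otherwise, by (\ref{onto}), no member of $\Ff_*$ is a proper dense subspace of $C^\perp$. If $C$ had no successor in $\Cc_1$, the union of the spaces $\tilde C^\perp$ with $\tilde C\supsetneq C$ would be dense in $C^\perp$, hence equal to it. This contradicts the maximality of $C$. So $C=C'_\gamma$ for a gap $\gamma$, and $B_\gamma=C^\perp$. The form $\psi$ does not vanish on $A_\gamma\cap N$, as $(A_\gamma\cap N)^\perp=(C''_\gamma\cap N)^\perp$. By (\ref{term}) we get $a\in\alpha(A_\gamma\cap N)$, and again $a\otimes\psi\in\alpha\fq$. The claim is proved.

Dually $\beta-\beta'\in\fq\beta'$. The space $\fq$ is contained in the algebra of finitary operators which preserve $\Ff$, $\Ff_*$ and $\Cc_2,\ldots,\Cc_\ell$. Lemma \ref{L-q}, used in both directions, and Lemma \ref{L-unit} show that the two points are conjugate. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Assume the conditions of the theorem. The one-dimensional configurations give $\dim R_\gamma+\dim R_{\gamma*}\leq1$, so Section \ref{S4} applies. Fix $\bar x$ and decompose a standard summand into indecomposables $M^1,\ldots,M^r$. By (\ref{W}), $\Ww$ is the sum of the spaces $\Ww(M^s)$, each of dimension at most $1$, and of at most one copy of $V'_\gamma$ or $V'_{\gamma*}$ for each $\gamma$. The group $\St$ contains the scalars on each $M^s$ and the finitary general linear group of each $V'_\gamma$. So it has finitely many orbits on $\Ww$, and hence on $Z$. As $\bar\X$ is of finite type, so is $\X$.

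Conversely, let $\X$ be of finite type. By Proposition \ref{P-nec}, (C1) and (C2) hold and Section \ref{S4} applies. We show that $\xi$ is surjective. Represent a point of $\Ww$ by a finitary perturbation $(\alpha',\beta')$ of the base point. We must achieve (\ref{compat}) by adding elements of $\Nn$ or $\Nn_*$. Only blocks with marks of both kinds impose a condition. Adding $\eta$ to $\alpha'$ changes the right-hand side of (\ref{compat}) by $\eta_b\beta'_b$, and does not change the left-hand side.

If $\Phi_\gamma\neq0$ and $\Psi_\gamma\neq0$, then $R_\gamma=R_{\gamma*}=0$. Hence $Q_\gamma\otimes D_{\gamma*}$ maps into $\Nn$ and $\beta'_\gamma(D_{\gamma*})=Q_{\gamma*}$. So the block $\gamma$ can be corrected without affecting the others.

Suppose that $\Phi_i\neq0$ and $\Psi_i\neq0$ for some $i\geq2$. By (C1), the other factors $j\geq2$ have no marks, so they are not dense. There is such a factor, and by duality we may assume $U_j\neq0$. Let $\gamma$ be the last gap of $\Cc_1$. Lemma \ref{L-line}(b) gives $R_*(C_\gamma'^\perp)=0$. Thus $\gamma$ is infinite and $\beta'_i(D_{\gamma*})=Q_{i*}$. Since $R_*(0)=\Psi\neq0$, the dual of (C2) gives $A_\gamma=V$, and so $R_\gamma=R(V)=0$. Hence $Q_i\otimes D_{\gamma*}$ maps into $\Nn$, and the block $i$ can be corrected as well.

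Now let $M$ be an indecomposable configuration. It is a summand of some $\bar x$. By Proposition \ref{P-key}, $\Aut(M)=\C^\times$ has finitely many orbits on $\Ww(M)$. Therefore $\dim\Ww(M)\leq1$. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}

We use Pyasetskii's theorem \cite{Py}: a complex linear algebraic group has finitely many orbits on a finite-dimensional module if and only if it has finitely many on the dual module.

\subsection{The necessary conditions}
By (C1) we may assume that $\P_3,\ldots,\P_\ell$ have no marks. Then they are not dense, and neither is $\P_1$. If $\ell\geq4$, then $\P_2$ must be dense, since $\bar\X$ is of finite type. Its marks are continuous on the finite-dimensional space $U_4\neq0$, contrary to Lemma \ref{L-line}(b) for $(\P_4,\P_2,\P_3)$. Hence $\ell=3$, and Lemma \ref{L-line} with $(i,j)=(2,3)$ leaves the cases (a)--(c).

\subsection{Proof of (iii)}
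Section \ref{S4} applies in all three cases. In (a) and (b) all $R_\gamma$ vanish, and in (b) the first gap of $\Cc_1$ is infinite. It follows that $T(M)=Y(M)$, and that $\Ww=\Ww(M)$ if $M$ is standard.

We check that $\xi$ is surjective in these two cases. A pair of gaps $\gamma\neq\gamma^\perp$ is corrected as in Section \ref{S6}, by changing $\alpha'_\gamma$ only. The remaining conditions are void in type (C), and have the form (\ref{quadric}) in type (BD). In case (a), for $\gamma=\gamma^\perp$, we may vary $y$ by the image of $D_{\gamma*}$. This image contains anisotropic vectors, so (\ref{quadric}) is solvable. In case (b), the last gap allows us to vary $y$ by the isotropic space $K\cap N$. The equation is then affine linear, and it is nonconstant because $\phi$ is discontinuous on $K\cap N$. Proposition \ref{P-key} and Pyasetskii's theorem now give (iii), with one standard summand to test for each orbit of $\bar\X$.

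In case (c) put $D=K\cap N$, so that $D^\perp=K+U$. We have $R_\gamma=\Phi$ for the first gap and $R_\gamma=0$ for the second. Hence $\Ww=N_2/(U_2+D)$. The form $\phi_0=\phi(1-e_0)$ vanishes on $D^\perp\cap N_2$. By (\ref{quadric}) and Section \ref{S-marks}, the form $\phi_0+\omega(y,\cdot)$ is a point of $Z$ if and only if
\[2\phi_0(y)+\omega(y,y)=q(\phi).\]
Adding $d\in D$ to $y$ changes the left-hand side by $2\omega(y,d)$. So the image of $\xi$ consists of the classes with $y\notin D^\perp$ or $\omega(y,y)=q(\phi)$, and it meets $\Ww(M)$ in $Y(M)$. By (\ref{W}), every $\St$-orbit in $\Ww$ meets $\Ww(M)$ if $M$ is a standard summand enlarged by one more hyperbolic pair of basis vectors. Proposition \ref{P-key} gives (iii) again.

\subsection{Proof of (i)}
Here $U_2=0$, and $M$ has an admissible basis compatible with its two nontrivial flags. In case (b), the diagonal torus has finitely many orbits on the isotropic space $Y(M)=U_3$.

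In case (c), the basis gives decompositions in $M$:
\[U_3=(U_3\cap K)\oplus U',\qquad K=D\oplus K',\qquad M=U'\oplus K'\oplus D\oplus D',\]
where $K'$ is dual to $U'$ and $D'$ is dual to $D$. Write $y\in Y(M)$ as $u+k+d'$ with $u\in U'$, $k\in K'$, $d'\in D'$. The torus of $D\oplus D'$ reduces $d'$ to finitely many values. If $d'=0$, then $2\omega(u,k)=q(\phi)$. If $d'\neq0$, we can make $u=0$ by one of the automorphisms
\[z\mapsto z+\omega(u_1,z)d-\omega(d,z)u_1\qquad(u_1\in U',\ d\in D).\]
Finally, $\Aut(M)$ contains a Borel subgroup of $\GL(U')$ which fixes $d'$. By Lemmas \ref{L-unit} and \ref{L-glue}, the orbit of $(u,k)$ under this subgroup is determined by $\omega(u,k)$ and by the positions of $u$ and $k$ in the invariant complete flags of $U'$ and $K'$. So there are finitely many orbits.

\subsection{Proof of (ii)}
Since $\bar\X$ is of finite type, there are finitely many isomorphism classes of configurations in each dimension, by \cite[Theorem 1.6]{FP} and \cite{MWZ2}.

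In case (a), some $\Phi_\gamma$ is nonzero. Let $M$ be given by three pairwise non-orthogonal lines and their orthogonals. If $\gamma\neq\gamma^\perp$, take $\dim M=2$, with the first flag occupying the blocks $\gamma,\gamma^\perp$. If $\gamma=\gamma^\perp$, take $\dim M=4$ and independent lines. Every automorphism acts on the three lines by a common sign. Hence it acts by a sign on $Y(M)\neq0$, and there are infinitely many orbits.

Now assume (b). Let $r_i$ be the number of nonzero isotropic members of $\Cc_i$. If $\dim U_3=1$, then $\dim Y(M)\leq1$, and $Y(M)\neq0$ only if $U(M)$ is isotropic. In that case take a basis compatible with $U(M)$ and the first flag. Its torus contains elements acting on $U(M)$ by any nonzero scalar. They belong to $\Aut(M)$, so there are at most two orbits.

Let $\dim U_3\geq2$, and suppose that $r_1\geq2$ or $r_3\geq2$. Take $\dim M=4$. Let the second flag be given by a line. Let each of the other two contain a Lagrangian plane, and let one of them be complete. This triple flag variety has dimension $3+3+4=\dim\Sp(4)$, so a point of its open orbit has finite stabilizer. At this point $\dim Y(M)=1$, and there are infinitely many orbits.

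It remains to prove finiteness for $r_1=r_3=1$ and $\dim U_3\geq2$. Call an intersection of members of two nests \emph{good in dimension $n$} if $\Aut(M)$ has finitely many orbits on it for every configuration $M$ of dimension $n$.

\begin{lemma}\label{L-rec}
Let $\{i,j,k\}=\{1,2,3\}$. Let $F$ be the smallest nonzero member of $\Cc_i$. Let $F'\subsetneq F''$ be a gap of $\Cc_j$ with $F''\subset F'^\perp$, and let $H$ be the largest proper member of $\Cc_k$. If $F'\cap H$ is good in dimension $n-2$, then $F\cap F''$ is good in dimension $n$.
\end{lemma}

\begin{proof}
We classify pairs $(M,w)$ with $0\neq w\in F\cap F''$. Let $C_s$ be the largest member of the $s$-th flag which does not contain $w$. Then $C_i=0$, $C_j\subset F'$ and $C_k\subset H$. Fix these members, and fix the configuration induced on $M'=w^\perp/\C w$. There are finitely many choices.

Let $\Gamma$ be the unipotent radical of the stabilizer of $w$. It is a Heisenberg group, whose Lie algebra consists of the maps $z\mapsto\omega(w,z)y+\omega(y,z)w$ with $y\in w^\perp$. Each flag splits off a plane $\langle w,w'\rangle$ with $\omega(w,w')=1$, and $\Gamma$ is transitive on such vectors $w'$. So the lifts of the $s$-th flag from $M'$ to $M$ form one orbit $\Gamma/\Gamma_s$, where $\Gamma_s$ is given by $y\in w^\perp\cap C_s^\perp$. We have $\Gamma_i=\Gamma$, and $\Gamma_j$ contains the centre because $w\in C_j^\perp$. Thus the $\Gamma$-orbits of triples of lifts form the space
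\[\Gamma/\Gamma_j\Gamma_k=(C_j(M')\cap C_k(M'))^*.\]
If the three base points are split by the same $w'$, then $\Aut(M')$ acts on this space in the natural linear way. It has finitely many orbits by the hypothesis and Pyasetskii's theorem.
\end{proof}

Since $K$ is infinite dimensional, \cite[Table 1]{FP} shows that either $r_2=1$, or $r_2=2$ and $K=K^\perp$. If $r_2=1$, Lemma \ref{L-rec} gives the successive reductions
\[U_3\cap U_2^\perp,\qquad U_2\cap K^\perp,\qquad K\cap U_3^\perp,\qquad U_3\cap U_2^\perp.\]
When $K=K^\perp$, the sequence reaches $0$ at the third term instead. If $r_2=2$, let $U_2'$ be the smallest nonzero member of $\Cc_2$. The reductions are then
\[U_3\cap U_2^\perp,\qquad K\cap U_2,\qquad U_2'\cap U_3^\perp,\qquad K\cap U_3,\qquad 0.\]
Each step lowers the dimension by two. By induction, $U_3\cap U_2^\perp$ is good in every dimension. As $Y(M)$ is a quotient of this space, (ii) follows from (iii). \qed

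\section{Proof of Theorem \ref{T4}}\label{S8}

We may assume that $\X^+$ is of finite type and that (\ref{standing}) holds, with the factors such that $\P_i^+=\G$ placed last. Fix $x\in\X^+$. The orbits of $\X$ over $\G x$ correspond to the elements of the quotient of the abelian group $\prod_i\P_i^+/\P_i^-$ by the images of $\G_x$ and of the $\P_i$.

Let $\gamma$ be an infinite gap. Let $L\subset A_\gamma\cap N$ be the common kernel of $\Phi$, and let $L_*\subset B_\gamma\cap U^\perp$ be that of $\Psi$. A form in $L^\perp$ agrees on $A_\gamma\cap N$ with an element of $R(A_\gamma)$. By Proposition \ref{P-nec}, $L^\perp/C_\gamma''^\perp$ is therefore finite dimensional, and dually so is $L_*^\perp/C'_\gamma$. Since $\gamma$ is infinite, $L$ and $L_*$ are not orthogonal. Choose $z\in L$ and $\psi\in L_*$ with $\psi(z)=1$.

In type (A), the element $1+(t-1)z\otimes\psi$ fixes $x$. It has determinant $t$ on the block $\gamma$ and on each $V_i$, and it acts trivially on the other blocks. The map $(\tau_i)$ identifies the quotient of $\prod_i\P_i^+/\P_i^-$ by these elements with $(\C^\times)^\ell/\C^\times$. This also holds if $\Cc_1$ has no infinite gap, in which case $\tau_1=1$. Dividing by the $\P_i$ with $i\notin J$ leaves $(\C^\times)^J/\C^\times$, which is trivial for $|J|\leq1$. For $i\in J$ the group $\tau_i(\P_i)$ is a union of finite groups, hence countable. The image of $\G_x$ is an increasing countable union of closed subgroups, so it is everything or has uncountable index. This proves the theorem in type (A).

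In type (BCD), let $C''_\gamma$ be isotropic. Then $z\in L_*$, so we can make $\psi$ isotropic by adding a multiple of $z$. The isometry which multiplies $z$ by $t$ and $\psi$ by $t^{-1}$, and fixes $\langle z,\psi\rangle^\perp$, belongs to $\G_x$. These elements generate a subgroup of finite index in $\prod_i\P_i^+/\P_i^-$, since a block with $b=b^\perp$ contributes at most a sign. So there are finitely many orbits over $\G x$. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\P_1=\P_2=\P$. Proposition \ref{P-hull} shows that the nest must be large. If $\P^+\neq\G$, apply Theorem \ref{T1} to $(\P^+,\P^+)$. We have $R(B_b^\perp)=R(A_b)=\Phi_b$, and in type (BCD) the space $A_b=B_b$ is not isotropic. So (C2) says that $\Phi_b=0$ or $\Psi_b=0$, and (C3) says that both have dimension at most $1$. The other conditions then hold. In type (A), $\P\neq\P^+$ means $J=\{1,2\}$, and the condition of Theorem \ref{T4} fails at a diagonal point.
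\end{proof}

\end{document}
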